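\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\uu}{\underline}
\newcommand{\Br}{{\rm Br}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Automorphism groups in rank 3]
{Automorphism groups of unimodular bilinear lattices of rank 3:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E39, 11D25, 20F36}
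\keywords{Unimodular bilinear lattice, Seifert form, root of the monodromy,
distinguished basis, Markov equation}

\begin{abstract}
Hertling and Larabi determined the automorphism group of every unimodular
bilinear lattice of rank 3 with a triangular basis. They showed that all
automorphisms come from braids and sign changes, except in four cases.
We give a short, self-contained proof. In a suitable basis, one matrix entry
of each fractional power of the monodromy between the identity and the
monodromy lies in the interval $(-1,1)$. If the power is integral, the entry
vanishes. This bounds the order of a root of the monodromy by 3, identifies
the lattices which have such a root, and shows that the root comes from a
braid. Units in quadratic number fields are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

The monograph \cite{HL} of Hertling and Larabi studies many structures
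attached to an upper triangular integer matrix. This note reproves its
classification of the automorphism groups in rank 3 \cite[Theorem 1.4]{HL},
together with the theorem on braid group orbits which precedes it
\cite[Theorem 1.2]{HL}. The results of \cite{HL} on monodromy groups,
vanishing cycles and moduli spaces are not considered here.

Section \ref{s1.1} defines the objects. Section \ref{s1.2} names the
sources of the ideas used. Section \ref{s1.3} states the theorems.

\subsection{The objects}\label{s1.1}

For $\uu{x}=(x_1,x_2,x_3)\in\Z^3$ put
$$S=S(\uu{x})=\begin{pmatrix}1&x_1&x_2\\0&1&x_3\\0&0&1\end{pmatrix},
\qquad r=r(\uu{x})=x_1^2+x_2^2+x_3^2-x_1x_2x_3 .$$
Let $H_\Z$ be the lattice with basis $\uu{e}=(e_1,e_2,e_3)$ and bilinear
form $L(e_i,e_j)=S_{ji}$, and let $H_\R=H_\Z\otimes\R$.

\begin{itemize}
\item[(i)] The {\it monodromy} $M$ is given by $L(Mv,w)=L(w,v)$. Its matrix
is $S^{-1}S^t$. It is a central element of $G_\Z:=\Aut(H_\Z,L)$.
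\item[(ii)] For $r\neq0$, the map $Q\in\End(H_\R)$ is $\id$ on
$\ker(M-\id)$ and $-\id$ on $\ker(M^2-(2-r)M+\id)$.
\item[(iii)] A {\it root} is a vector $v\in H_\Z$ with $L(v,v)=1$. A basis
$\uu{v}$ of roots is {\it triangular} if $L(v_i,v_j)=0$ for $i<j$. Its
{\it triple} is $(L(v_2,v_1),L(v_3,v_1),L(v_3,v_2))$.
\item[(iv)] The group $\Br_3\ltimes\{\pm1\}^3$ acts on the triangular bases
(see e.g.\ \cite[\S 2]{Go94}). The factor $\{\pm1\}^3$ changes the signs of
the vectors, and the braid $\sigma_j$ replaces $(v_j,v_{j+1})$ by
$(v_{j+1}-L(v_{j+1},v_j)v_j,\ v_j)$. The bases in the orbit $\BB^{dist}$ of
$\uu{e}$ are called {\it distinguished}. Their triples form the {\it orbit}
of $\uu{x}$.
\item[(v)] $G_\Z^{\BB}:=\{g\in G_\Z\,|\,g(\BB^{dist})=\BB^{dist}\}$.
\end{itemize}
None of $M$, $Q$, $G_\Z$, $G_\Z^\BB$ changes if $\uu{e}$ is replaced by
another distinguished basis.

\subsection{Background, literature}\label{s1.2}

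The orbits of triples are found by a Markov type descent, see Mordell
\cite{Mo69}, Kr\"uger \cite[\S 12]{Kr90}, Cecotti and Vafa
\cite[Ch.~6.2]{CV93}, and Beineke, Br\"ustle and Hille \cite{BBH11}. We
repeat this descent in Lemma \ref{t3.2} (a), (b). Gorodentsev \cite{Go94}
computed the isometries of $K_0(\P^n)$, which covers the triple $(3,3,3)$.

The full classification is due to Hertling and Larabi, and theirs is the
only proof known to us. It embeds $G_\Z$ into the units of a quadratic
number field, up to sign, and excludes roots of $M$ by divisibility
conditions in a long sequence of subcases. It occupies chapter 5 and the
appendices C and D of \cite{HL}. For the four exceptional orbits it also
needs the analysis of the monodromy groups in chapter 6.

We take over the following from \cite{HL}, and include the proofs: the
integrality criterion for $Q$ in Lemma \ref{t2.1} (c), the construction of
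roots of $M$ from braids in Lemma \ref{t2.2}, and essentially the treatment
of the triples $(0,0,0)$ and $(2,2,2)$. Lemma \ref{t2.2} (a) and the descent
in Lemma \ref{t2.3} (a) are standard in the theory of exceptional bases.
The hyperboloid in section \ref{s4.3} appears in \cite{FT19} and
\cite[section 6.3]{HL}.

The new ingredient is the vanishing in Lemma \ref{t4.2}. Its use is modelled
on an argument of Kobayashi and Ochiai \cite{KO73}. If the anticanonical
bundle of a Fano manifold is the $n$-th power of a line bundle, Kodaira
vanishing gives $n-1$ zeros of the Hilbert polynomial of this line bundle,
and this bounds $n$. Here an elementary estimate takes the place of Kodaira
vanishing. No result of \cite{KO73} or \cite{HL} is assumed.

\subsection{Results}\label{s1.3}

\begin{theorem}[{\cite[Theorem 1.2]{HL}}]\label{t1.1}
(a) $M$ has the characteristic polynomial $(t-1)(t^2-(2-r)t+1)$. In
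particular $r$ is constant on orbits, and all eigenvalues of $M$ are roots
of unity exactly when $0\leq r\leq4$.

(b) Each value $r\neq4$ is taken on finitely many orbits only. The orbits
with $0\leq r\leq4$ are the following, and they are pairwise different.
$$\begin{array}{c|cc|c|c|cccc}
r&0&0&1&2&4&4&4&4\\ \hline
\uu{x}&(0,0,0)&(3,3,3)&(0,0,1)&(0,1,1)&(0,0,2)&(-1,-1,-1)&(2,2,2)&(2,l,l)\\
&A_1^3&\P^2&A_2A_1&A_3&\P^1A_1&\widehat{A}_2&\HH_{1,2}&l\geq3
\end{array}$$
\end{theorem}

The main theorem is the following. {\it The index} always means
$[G_\Z:\{\pm M^m\,|\,m\in\Z\}]$.

\begin{theorem}[{\cite[Theorem 1.4]{HL}}]\label{t1.2}
(a) In the orbit of $(2,2,2)$ we have $G_\Z\cong SL_2(\Z)\times\{\pm1\}$ and
$M=Q$, and the index is infinite.

(b) For $\uu{x}=(0,0,0)$ we have $G_\Z=O_3(\Z)$, and the index is $24$. In
all remaining orbits $G_\Z$ is abelian, and there is an $R\in G_\Z$ with
\begin{align}
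G_\Z&=\{\id,Q\}\times\{\pm R^m\,|\,m\in\Z\}\label{1.1}\\
\text{or}\qquad G_\Z&=\{\pm R^m\,|\,m\in\Z\},\label{1.2}
\end{align}
according to the following table.
$$\begin{array}{llll}
&\text{orbit of}&\text{index}&R\\ \hline
\eqref{1.1}&(0,0,z),\ z\geq2&4&R^2=QM\\
\eqref{1.1}&(2,l,l),\ l\geq4\text{ even}&l^2-4&R^{l^2/2-2}=QM\\
\eqref{1.1}&(4,4,4),\ (5,5,5)&6&R^3=M\\
\eqref{1.1}&(4,4,8)&4&R^2=M\\
\eqref{1.1}&(3,3,4),\text{ and }(0,z,z),\ z\geq2&2&R=M\\ \hline
\eqref{1.2}&(z,z,z),\ z\leq-1\text{ or }z=3\text{ or }z\geq6&3&R^3=M\\
\eqref{1.2}&(2,l,l),\ l\geq3\text{ odd}&l^2-4&R^{l^2-4}=M\\
\eqref{1.2}&(2y,2y,2y^2),\ y\geq3&2&R^2=M\\
\eqref{1.2}&\text{all other orbits}&1&R=M
\end{array}$$

(c) In the orbits of $(3,3,4)$, $(4,4,4)$, $(4,4,8)$ and $(5,5,5)$ we have
$Q\in G_\Z-G_\Z^\BB$. In every other orbit $G_\Z=G_\Z^\BB$.
\end{theorem}

\begin{remarks}\label{t1.3}
(i) The representatives $(-z,0,0)$, $(z,z,0)$, $(-l,2,-l)$ in \cite{HL} lie
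in the orbits of $(0,0,z)$, $(0,z,z)$, $(2,l,l)$. Where \cite{HL} lists a
root of $-M$, its order is odd, and one can take $-R$.

(ii) Theorem \ref{t1.2} corrects two small slips in the wording of
\cite[Theorem 1.4 (b)]{HL}. The group $O_3(\Z)$ is not abelian. And for
$A_2A_1$ the index is $1$, not $4$. There $M$ has order 6 and $Q=M^3$. The
description \eqref{1.1} with $R^2=QM$ which \cite{HL} gives for this case is
correct, with $R=M^2$.
\end{remarks}

\section{Bilinear lattices of rank 3 and their distinguished bases}\label{s2}

Section \ref{s2.1} splits off the fixed line of the monodromy.
Section \ref{s2.2} constructs automorphisms from braids and gives a test for
membership in $G_\Z^\BB$.

\subsection{Basic observations}\label{s2.1}

\begin{lemma}\label{t2.1}
Let $\uu{x}\neq0$. Put $f:=x_3e_1-x_2e_2+x_1e_3$ and $d:=\gcd(x_1,x_2,x_3)$.

(a) We have $\ker(M-\id)=\R f$, $L(f,\cdot)=L(\cdot,f)$, $L(f,f)=r$ and
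\begin{equation}\label{2.1}
\bigl(L(f,e_1),L(f,e_2),L(f,e_3)\bigr)=(x_3,\ x_1x_3-x_2,\ x_1).
\end{equation}

(b) $G_\Z=\{\pm\id\}\times G^+$ with $G^+:=\{g\in G_\Z\,|\,gf=f\}$. The
index is $[G^+:\langle M\rangle]$.

(c) Let $r\neq0$ and $W:=\ker L(f,\cdot)\subset H_\R$. Restriction embeds
$G^+$ into the centralizer of $M|_W$ in $SL(W)$. The map $Q$ is the isometry
\begin{equation}\label{2.2}
Qv=-v+\tfrac2r\,L(f,v)\,f ,
\end{equation}
and $Q\in G_\Z$ if and only if $r\,|\,2d^2$.
\end{lemma}

{\bf Proof:} (a) $\ker(M-\id)$ is the radical of the skew form $L^t-L$. The
matrix $S-S^t$ has rank 2 and annihilates $f$. The rest is direct
calculation.

(b) Each $g\in G_\Z$ commutes with $M$, so $gf=\pm f$.

(c) The decomposition $H_\R=\R f\oplus W$ is orthogonal on both sides and
$G^+$-invariant. The form $L^t-L$ is nondegenerate on the plane $W$, so
$G^+$ acts on $W$ with determinant 1. From
\begin{equation}\label{2.3}
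S^{-1}=\begin{pmatrix}1&-x_1&x_1x_3-x_2\\0&1&-x_3\\0&0&1\end{pmatrix}
\end{equation}
we get, for every $\uu{x}$, $\tr M=\sum_{i,j}(S^{-1})_{ij}S_{ij}=3-r$. So
$M|_W$ has the characteristic polynomial $t^2-(2-r)t+1$, and $Q$ is $-\id$
on $W$. This gives \eqref{2.2}. The coefficients of $f$ have greatest common
divisor $d$, and so have those of $L(f,\cdot)$. This gives the last claim.
\hfill$\Box$

\medskip
For another triangular basis, the vector corresponding to $f$ spans the same
line $\ker(M-\id)$. So {\it \eqref{2.1} holds for every triangular basis and
its triple, up to a common nonzero factor}.

Our main tool is the linear form
$$h:\End(H_\R)\to\R,\qquad h(A):=L(Ae_3,e_3).$$
It is the lower right entry of the matrix of $A$, so $h(G_\Z)\subset\Z$. The
matrix of $M^{-1}$ is $(S^{-1})^tS$. Therefore \eqref{2.2} and \eqref{2.3}
give
\begin{equation}\label{2.4}
h(\id)=h(M)=1,\qquad h(M^{-1})=1+x_1^2-r,\qquad
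h(Q)=\tfrac2r\,x_1^2-1\quad(r\neq0).
\end{equation}

\subsection{From braids to automorphisms}\label{s2.2}

On triples, $\{\pm1\}^3$ acts by changing an even number of signs, and
\begin{equation}\label{2.5}
\begin{gathered}
\sigma_1(\uu{x})=(-x_1,\,x_3-x_1x_2,\,x_2),\qquad
\sigma_2(\uu{x})=(x_2-x_1x_3,\,x_1,\,-x_3),\\
\sigma_2\sigma_1(\uu{x})=(x_3,-x_1,-x_2).
\end{gathered}
\end{equation}
The action on bases commutes with $G_\Z$. Hence $g\in G_\Z$ lies in
$G_\Z^\BB$ if and only if $g\uu{e}$ is distinguished.

\begin{lemma}\label{t2.2}
(a) $(\sigma_1\sigma_2)^3\uu{e}=M\uu{e}$. So $G_\Z^\BB$ contains $M$, and of
course $-\id$.

(b) Let $\uu{x}\neq0$. In the orbit of $(z,z,z)$, $M$ is a cube in $G^+$. In
the orbit of $(2y,2y,2y^2)$, $M$ is a square in $G^+$. In the orbit of
$(0,0,z)$, $QM$ is a square in $G^+$.
\end{lemma}

{\bf Proof:} (a) For any triangular basis, $\sigma_1\sigma_2\uu{v}$ is
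$(w,v_1,v_2)$ with $w\in v_3+\Z v_1+\Z v_2$. So $L(w,v_i)=L(v_i,v_3)$ for all
$i$, that is, $w=Mv_3$. Apply this three times.

(b) By \eqref{2.5}, the braid $\beta=\sigma_2\sigma_1$ fixes
$\uu{x}=(-z,z,-z)$, and $\beta=\sigma_2\sigma_1^2$ fixes
$\uu{x}=(2y,2y,2y^2)$. So $R\uu{e}:=\beta\uu{e}$ defines an $R\in G_\Z$, and
$R^m\uu{e}=\beta^m\uu{e}$. The braid relation gives
$(\sigma_2\sigma_1)^3=(\sigma_2\sigma_1^2)^2=(\sigma_1\sigma_2)^3$, so
$R^3=M$ respectively $R^2=M$. For $\uu{x}=(0,0,z)$ the automorphism
$R\uu{e}:=(e_1,e_3-ze_2,-e_2)$ satisfies $R^2=QM$. In each case project $R$
to the factor $G^+$ of $G_\Z$. \hfill$\Box$

\begin{lemma}\label{t2.3}
(a) For each root $w\in\Z e_1+\Z e_2$ there is a distinguished basis
$(v,w,e_3)$ with $L(w,v)=|x_1|$.

(b) A triangular basis which shares a vector with a distinguished basis is
distinguished.

(c) Let $g\in G_\Z$. If $h(g)=0$, or if $ge_i=\pm e_i$ for some $i$, then
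$g\in G_\Z^\BB$.
\end{lemma}

{\bf Proof:} (a) Write $w=pe_1+qe_2$, so $p^2+x_1pq+q^2=1$. In the bases
$\sigma_1\uu{e}$ and $\sigma_1^{-1}\uu{e}$ the coordinates $(p,q)$ become
$(q,p+x_1q)$ and $(q+x_1p,p)$, and $x_1$ becomes $-x_1$. If
$|p|\geq|q|\geq1$, then $|p|\,|p+x_1q|=q^2-1<p^2$, so $\sigma_1$ decreases
$|p|+|q|$. If $|q|\geq|p|\geq1$, then $\sigma_1^{-1}$ does. So we reach
$pq=0$, and then $\pm w$ is one of the first two basis vectors. Finish with
$\sigma_1$, if necessary, and sign changes.

(b) Let $\uu{v}$ be triangular and $\uu{w}$ distinguished. As $\sigma_j$
moves the $j$-th vector to place $j+1$, we may assume $v_3=w_3$. Then
$v_2\in\ker L(\cdot,w_3)=\Z w_1+\Z w_2$. By (a), applied to $\uu{w}$, we may
also assume $v_2=w_2$. Now $v_1$ and $w_1$ both generate
$\ker L(\cdot,w_2)\cap\ker L(\cdot,w_3)$, so $v_1=\pm w_1$.

(c) If $h(g)=0$, then (a) applies to $w=ge_3$. So in both cases (b) applies
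to $g\uu{e}$. \hfill$\Box$

\section{Braid group action on triples}\label{s3}

This section chooses small representatives of the orbits, lists those with
$Q\in G_\Z$, and proves Theorem \ref{t1.1}.

\begin{definition}\label{t3.1}
Let $a\leq b\leq c$ be the absolute values of the entries of $\uu{x}$. The
triple $\uu{x}$ is {\it reduced} if $|x_1|=a$ and if it has one of the
following types.
\begin{center}
\begin{tabular}{ll}
Type I: & $x_1x_2x_3\leq0$. Then $r=a^2+b^2+c^2+abc$.\\
Type II: & $x_1x_2x_3>0$, $a\geq3$ and $2c\leq ab$.\\
Type III: & $x_1x_2x_3>0$ and $(a,b,c)=(2,l,l)$. Then $r=4$.
\end{tabular}
\end{center}
\end{definition}

By \eqref{2.5}, an orbit is closed under cyclic permutations and under
changes of two signs. So the type and $(a,b,c)$ determine the orbit whenever
two of $a,b,c$ coincide.

\begin{lemma}\label{t3.2}
(a) Each orbit contains a reduced triple.

(b) In type II
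\begin{equation}\label{3.1}
4-r\ \geq\ (a-2)(b^2-a-2)\ \geq\ (a-2)^2(a+1)\ \geq\ 4 .
\end{equation}

(c) Let $\uu{x}$ be reduced with $r\neq0$. Then $Q\in G_\Z$ precisely for the
following $(a,b,c)$: in type I for $(0,0,c)$ and $(0,c,c)$; in type II for
$(3,3,4)$, $(4,4,4)$, $(4,4,8)$, $(5,5,5)$; in type III for even $l$.
\end{lemma}

{\bf Proof:} (a) Minimize $a+b+c$ in the orbit, and permute cyclically to
get $|x_1|=a$. By \eqref{2.5}, $|x_k-x_ix_j|\geq|x_k|$ for
$\{i,j,k\}=\{1,2,3\}$. If $x_1x_2x_3>0$, this gives $2c\leq ab$. Then
$a\geq2$, and $a=2$ forces $b=c$.

(b) $r=a^2+b^2+c^2-abc$ decreases in $c$ for $b\leq c\leq ab/2$. So
$r\leq a^2-(a-2)b^2$.

(c) We have to solve $r\,|\,2d^2$. This is immediate in the types I and III.
In type II it implies
$$(a-3)a^2\ \leq\ (a-2)b^2-a^2\ \leq\ -r\ \leq\ 2d^2 .$$
If $d\leq a/2$, we get $a=3$, $d=1$, $b=3$, and so $c=4$. If $d=a$, we get
$a\leq5$ and $b<2a$, so $b=a$. As $r\neq0$, this leaves $(4,4,4)$, $(4,4,8)$,
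$(5,5,5)$, $(5,5,10)$. The five values of $r$ are $-2,-16,-32,-50,-100$, and
only the last one does not divide $2d^2$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t1.1}:} (a) $M$ has the eigenvalue 1, determinant
1 and trace $3-r$.

(b) In type I we have $c^2\leq r$. In type II we have $b^2-b-2\leq4-r$ and
$c\leq b^2/2$. This proves the finiteness. In type I, $r\leq4$ leaves
$(a,b,c)=(0,0,0)$, $(0,0,1)$, $(0,1,1)$, $(0,0,2)$, $(1,1,1)$. In type II,
$r\geq0$ forces $r=0$ and $a=b=3$ by \eqref{3.1}, and then $c=3$. With
type III this is the table.

The triple $(0,0,0)$ is an orbit by itself. For $r=4$ we have
$$(x_3^2-4)+((x_3-x_1x_2)^2-4)=x_1^2x_2^2-2x_1^2-2x_2^2\equiv0
\pmod{x_1^2-4,\ x_2^2-4}.$$
So $\gcd(x_1^2-4,x_2^2-4,x_3^2-4)$ is invariant under $\sigma_1$, hence
constant on these orbits. Its values $4$, $3$ and $l^2-4$ ($l\geq2$) separate
them. \hfill$\Box$

\section{Automorphism groups}\label{s4}

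This section proves Theorem \ref{t1.2}. Throughout, $\uu{x}$ is reduced.
Section \ref{s4.1} treats type II and type I with $r\geq4$.
Section \ref{s4.2} treats the three remaining orbits of type I, and type III.
Section \ref{s4.3} shows $Q\notin G_\Z^\BB$ in the four exceptional orbits.

\subsection{The general cases}\label{s4.1}

Let $\uu{x}$ be of type I with $r\geq4$, or of type II. Put
$$U:=QM\quad\text{in type I},\qquad U:=M\quad\text{in type II}.$$
By Theorem \ref{t1.1} (a) and \eqref{3.1}, $U$ has the eigenvalues $1$ and
$\exp(\pm2\theta)$ for some $\theta\geq0$. So $U$ has a logarithm $N$ with
real eigenvalues, and real powers $U^t=\exp(tN)$. They fix $f$.

\begin{lemma}\label{t4.1}
Each $g\in G^+$ is $U^t$ or (only if $r\neq0$) $QU^t$ for a unique
$t=\tau(g)\in\R$. The map $\tau:G^+\to\R$ is a homomorphism with $\tau(M)=1$.
Its kernel is $\{\id,Q\}$ if $Q\in G_\Z$, and trivial otherwise.
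\end{lemma}

{\bf Proof:} In both types $a^2\neq r$. So $M\neq M^{-1}$ by \eqref{2.4}, and
$U\neq\id$. Let $r\neq0$. Then $U|_W\in SL(W)$ is hyperbolic or parabolic, so
its centralizer in $SL(W)$ is $\{\pm U^t|_W\,|\,t\in\R\}$. Apply
Lemma \ref{t2.1} (c).

Let $r=0$. Then $M$ is one Jordan block, by Lemma \ref{t2.1} (a). As $g$
commutes with $M$ and fixes $f$, we have $g=M^t(\id+kN^2)$ for some
$t,k\in\R$. The polynomial $t\mapsto L(M^tv,M^tw)$ is constant on $\Z$. So
$M^t$ is an isometry and $L(Nv,w)=-L(v,Nw)$. Therefore
$L(gv,gw)=L(v,w)+2kL(N^2v,w)$, and $k=0$. \hfill$\Box$

\medskip
Define
$$G':=G^+\quad\text{in type I},\qquad
G':=G^+\cap\{M^t\,|\,t\in\R\}\quad\text{in type II}.$$

\begin{lemma}\label{t4.2}
Each $g\in G'$ with $0<\tau(g)<1$ satisfies $h(g)=0$. There are at most two
such elements $g$.
\end{lemma}

{\bf Proof:} Write $[t]:=\sinh(t\theta)/\sinh\theta$, with $[t]:=t$ if
$\theta=0$. Let $V$ be the span of the functions $1$, $\exp(2\theta t)$,
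$\exp(-2\theta t)$, respectively of $1,t,t^2$ if $\theta=0$. It contains
$h(U^t)$, $[1-2t]$ and $[t][1-t]$. A nonzero function in $V$ has at most two
zeros. So a function in $V$ is determined by its values at $-1,0,1$.

For $r\neq0$ put $u:=a^2/r$. From $(\id+Q)U^t=\id+Q$ and \eqref{2.4} we get
\begin{equation}\label{4.1}
h(U^t)+h(QU^t)=2u .
\end{equation}

{\bf Type I:} Here $[3]=2\cosh(2\theta)+1=r-1$. By \eqref{2.4} and
\eqref{4.1}, the first of the formulas
\begin{equation}\label{4.2}
h(U^t)=u+(1-u)[1-2t],\qquad h(QU^t)=u-(1-u)[1-2t]
\end{equation}
holds at $t=-1,0,1$. So both hold for all $t$. We have $0\leq u\leq\frac13$,
and $|[1-2t]|<1$ for $0<t<1$. So the integer $h(g)$ lies in $(-1,1)$. Each of
the two functions is strictly monotone and has one zero.

{\bf Type II:} Put $s:=[2]=2\cosh\theta=\sqrt{4-r}$. By \eqref{2.4} the
formula
$$h(M^t)=1-\frac{a^2-r}{s}\,[t]\,[1-t]$$
holds at $t=-1,0,1$, so for all $t$. On $(0,1)$ the function $[t][1-t]$ is
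positive, with maximum $[\frac12]^2=\frac1{s+2}$. By \eqref{3.1},
$s+2\geq2a-2>a$. Therefore for $0<t<1$
\begin{equation}\label{4.3}
1\ >\ h(M^t)\ \geq\ h(M^{1/2})=\frac{2s+4-a^2}{s(s+2)}\ >\ -1 .
\end{equation}
So again $h(g)=0$. The function $h(M^t)$ in $V$ has at most two zeros.
\hfill$\Box$

\medskip
The subgroup $\tau(G')\subset\R$ contains $1$ and has at most two elements
in $(0,1)$. Hence
$$\tau(G')=\tfrac1n\Z\qquad\text{with }n\in\{1,2,3\}.$$
Choose $R\in G'$ with $\tau(R)=\frac1n$, and $R=M$ if $n=1$.

\begin{lemma}\label{t4.3}
(a) $R\in G_\Z^\BB$.

(b) If $n=3$, the orbit contains $(z,z,z)$ with $z=\pm a$.

(c) If $n=2$ in type I, the orbit contains a triple $(0,0,z)$. If $n=2$ in
type II, then $s+2=a^2/2$, the number $a$ is even, and the orbit contains
$(a,a,a^2/2)$.
\end{lemma}

{\bf Proof:} By Lemma \ref{t2.2} (a) we may assume $n>1$. Then $h(R)=0$, and
Lemma \ref{t2.3} (c) gives (a). By Lemma \ref{t2.3} (a) there is a
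distinguished basis $(v,Re_3,e_3)$, with a triple $(a,y,z)$. As $R$ fixes
$f$, we have $L(f,Re_3)=L(f,e_3)$. By \eqref{2.1} for this basis, this says
$az-y=a$. So $\sigma_2(a,y,z)=(-a,a,-z)$, and the orbit contains $(a,a,z)$.

(b) Here also $h(R^2)=0$. So $L(R^2e_3,Re_3)=L(R^2e_3,e_3)=0$, and
$R^2e_3=\pm v$. Therefore $z=L(e_3,Re_3)=L(Re_3,R^2e_3)=\pm a$.

(c) In type I, \eqref{4.2} gives $0=h(R)=u$, so $a=0$. In type II,
\eqref{4.3} gives $s+2=a^2/2$. Then the equation $r(a,a,z)=4-s^2$ reads
$(z-a^2/2)^2=0$. \hfill$\Box$

\begin{lemma}\label{t4.4}
In type II, $G^+=\{\id,Q\}\times G'$ if $Q\in G_\Z$, and $G^+=G'$ otherwise.
\end{lemma}

{\bf Proof:} In view of Lemma \ref{t4.1} we only have to exclude that $r<0$,
$Q\notin G_\Z$ and $[G^+:G']=2$. In that case $\tau$ is injective, so
$\tau(G^+)=\frac1{2n}\Z$, and $g:=QM^{1/(2n)}$ lies in $G_\Z$.

If $n=2$, the integer $\tr(g|_W)=\tr g-1$ has the square
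$4\cosh^2(\theta/2)=s+2=a^2/2$. This is impossible. So $n$ is odd, and
$g^n=QM^{1/2}$. Its trace is $1-s$, so $s\in\Z$ and $s\geq3$. By \eqref{4.1}
and \eqref{4.3},
$$-h(g^n)=\frac{a^2+2s-4}{s(s-2)} .$$
This is a positive integer. Hence $s\,|\,a^2-4$ and $s\leq a+2$. Together
with $(a-2)^2(a+1)\leq s^2$ this leaves $(a,s)=(3,5)$ and $(4,6)$.

In the first case $b^2+c^2-3bc=-30$. This forces $3\,|\,b$ and $3\,|\,c$,
and then $9\,|\,30$. In the second case \eqref{3.1} gives $b=4$, and $r=-32$
gives $c=8$. Then $Q\in G_\Z$. Both are contradictions. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t1.2} in the general cases:} By the Lemmas
\ref{t4.1} and \ref{t4.4}, $\tau(G^+)=\frac1n\Z$, and
$$G^+=\{\id,Q\}\times\langle R\rangle\ \text{ with index }2n\ \text{ if }
Q\in G_\Z,\qquad G^+=\langle R\rangle\ \text{ with index }n\
\text{ otherwise.}$$
Lemma \ref{t3.2} (c) says which case occurs. As $n\leq3$, Lemma \ref{t2.2} (b)
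gives $n=3$ in the orbits of $(z,z,z)$, and $n=2$ in the orbits of $(0,0,z)$
and $(2y,2y,2y^2)$. By Lemma \ref{t4.3}, $n=1$ in all other orbits. This
includes $(0,c,c)$, because there $a=0$ and $r=2c^2$ is not a square. It
includes $(3,3,4)$, because there $a$ is odd and
$r=-2\neq r(\pm(3,3,3))$.

If $\tau$ is injective on $G'$, then $R^n=M$. It fails to be injective only
for $(0,c,c)$, where $R=M$, and for $(0,0,c)$, where $R^2=U=QM$. This proves
(b).

The group $G_\Z^\BB$ contains $-\id$ and $R$. If $Q\in G_\Z$ in type I, then
$a=0$, so $Qe_3=-e_3$ and $Q\in G_\Z^\BB$. Thus $G_\Z=G_\Z^\BB$ outside the
four exceptional orbits, which are left to section \ref{s4.3}. \hfill$\Box$

\subsection{The special cases}\label{s4.2}

Here Theorem \ref{t1.2} is checked directly.

\medskip
{\bf The case $A_1^3$:} We have $M=\id$. The group $G_\Z=O_3(\Z)$ consists
of the 48 signed permutations, and the braids permute $e_1,e_2,e_3$. So
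$G_\Z=G_\Z^\BB$.

\medskip
{\bf The cases $A_2A_1$ and $A_3$:} $M|_W$ has order 6 respectively 4. By
Lemma \ref{t2.1} (c), $G^+$ is a group of rotations of $W$ with integer
traces. So it is cyclic of order at most 6. Hence $G^+=\langle M\rangle$ and
$G_\Z=G_\Z^\BB$.

\medskip
{\bf The cases $\uu{x}=(2,l,l)$, $l\geq2$:} Put $w:=e_1-e_2$. The numbers
$L(w,e_i)=-L(e_i,w)$ are $-1,-1,0$. So $L(w,w)=0$, $Mw=-w$ and $w\in W$. The
maps
$$T^t:v\mapsto v+tL(w,v)w\qquad(t\in\R)$$
form a group of isometries which fix $f$ and $e_3$. The map $T^t$ is integral
exactly for $t\in\Z$, and $T:=T^1\in G_\Z^\BB$ by Lemma \ref{t2.3} (c). As
$QM|_W$ is unipotent and fixes $w$, we have $QM=T^k$ for some $k\in\R$. By
\eqref{2.2}
$$1+k=L(T^ke_1,e_1)=L(MQe_1,e_1)=L(e_1,Qe_1)=\tfrac12l^2-1,
\qquad\text{so}\quad 2k=l^2-4 .$$

Let $l\geq3$. Then $k\neq0$, so $G^+\subset\{T^t,QT^t\,|\,t\in\R\}$ by
Lemma \ref{t2.1} (c). Since $M=QT^k$, we get
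$G^+=\langle T\rangle\cup M\langle T\rangle\subset G_\Z^\BB$, with index
$2k$. For even $l$ this group is $\{\id,Q\}\times\langle R\rangle$ with
$R=T$ and $R^k=QM$. For odd $l$ it is generated by $R=QT^{1/2}$, and
$R^{2k}=M$.

Let $l=2$. Then $M=Q$. The vector $w':=e_2-e_3$ defines in the same way an
automorphism $T'\in G^+$. It fixes $e_1$, so $T'\in G_\Z^\BB$. On the basis
$(w,w')$ of $W\cap H_\Z$, the maps $T$ and $T'$ act by
$\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. These matrices
generate $SL_2(\Z)$. By Lemma \ref{t2.1} (c),
$G^+=\langle T,T'\rangle\cong SL_2(\Z)$ and $G_\Z=G_\Z^\BB$. \hfill$\Box$

\subsection{The four exceptional orbits}\label{s4.3}

In these orbits $r<0$, and $Q\in G_\Z$ by Lemma \ref{t3.2} (c). So the next
lemma completes the proof of Theorem \ref{t1.2}.

\begin{lemma}\label{t4.5}
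If $r<0$, no distinguished basis contains $Qe_3$.
\end{lemma}

{\bf Proof:} The symmetric form $I:=L+L^t$ has determinant $2(4-r)>0$, and
$I(f,f)=2r<0$. So its signature is $(+--)$. The roots lie on the hyperboloid
$I(v,v)=2$. It has two sheets, and $v,w$ lie on the same sheet if and only if
$I(v,w)>0$. On the hyperboloid define
$$\varepsilon(v):=\sign\bigl(I(v,e_3)\,L(f,v)\bigr)=\varepsilon(-v).$$

We claim that $\varepsilon$ takes the same nonzero value on the three vectors
of any triangular basis $\uu{v}$. Its triple $\uu{y}$ has $r(\uu{y})=r<0$, so
$y_1y_2y_3>0$. After sign changes all $y_i$ are positive. Then $v_1,v_2,v_3$
lie on one sheet. Moreover $y_2(y_1y_3-y_2)=y_1^2+y_3^2-r>0$. So by
\eqref{2.1} the three numbers $L(f,v_i)$ have the same nonzero sign. This
proves the claim.

The bases $\uu{v}$ and $\sigma_j\uu{v}$ share a vector. Hence $\varepsilon$
is constant on the vectors of all distinguished bases. But
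$L(f,Qe_3)=L(f,e_3)$ and $I(Qe_3,e_3)=\frac4r\,x_1^2-2<0$. So
$\varepsilon(Qe_3)=-\varepsilon(e_3)$. \hfill$\Box$

\end{document}
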